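# Magnetic flows on homogeneous spaces: integrability from isotropic level sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolsinov and Jovanović proved three integrability theorems for magnetic flows on homogeneous spaces of compact Lie groups. We give short, self-contained proofs of all three by checking that the symplectic form vanishes on the level sets of the integrals. For non-commutative integrability this takes a few lines. The two theorems on adjoint orbits follow from one elementary lemma: along an isospectral family of Lax polynomials, the Kirillov form is a polynomial in the spectral parameter. The lemma replaces the theory of Poisson pencils and treats regular and singular orbits alike. It also removes the genericity hypothesis from the theorem on the magnetic pendulum.

## 1. Introduction

### Setting

Let $G$ be a compact connected Lie group with an invariant inner product $\langle\cdot,\cdot\rangle$ on its Lie algebra $\mathfrak g$. Let $I$ be the algebra of invariant polynomials on $\mathfrak g$. Write $\mathfrak g_y$ for the centralizer of $y\in\mathfrak g$, so that $\mathfrak g_y^\perp=[\mathfrak g,y]$.

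Let $H\subset G$ be a closed subgroup, let $a\in\mathfrak h$ be fixed by $\operatorname{Ad}H$, and put $\mathfrak v=\mathfrak h^\perp$. Let $\Omega$ be the invariant 2-form on $G/H$ given at the base point by $\Omega(X,Y)=-\langle a,[X,Y]\rangle$. For $\epsilon\in\mathbb R$, the phase space is
$$M=T^*(G/H)=G\times_H\mathfrak v,\qquad \omega=\omega_{\rm can}+\epsilon\rho^*\Omega,$$
where $\rho:M\to G/H$ is the projection. For $(g,\eta)\in G\times\mathfrak v$ put
$$\mu=\eta+\epsilon a,\qquad \Phi=\operatorname{Ad}_g\mu,\qquad x=\operatorname{Ad}_g a,\qquad E=\tfrac12|\eta|^2 .$$
The maps $\Phi$, $x$ and $E$ descend to $M$. The Hamiltonian flow of $E$ is the *magnetic geodesic flow of the normal metric*. For $\xi\in\mathfrak g$ we write $\Phi_\xi=\langle\Phi,\xi\rangle$ and $x_\xi=\langle x,\xi\rangle$.

For a set $\mathcal F$ of analytic functions on $M$, let $\operatorname{ddim}\mathcal F$ be the dimension of the span of their differentials at a generic point. Let $\operatorname{dind}\mathcal F$ be the corank of the Poisson bracket on that span. The set, or the algebra it generates, is *complete* if
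$$\operatorname{ddim}\mathcal F+\operatorname{dind}\mathcal F=\dim M.$$
A system with a complete algebra of integrals is *integrable in the non-commutative sense*. A commutative set is complete exactly when it contains $\frac12\dim M$ independent functions, which is Liouville integrability.

### The theorems

**Theorem A.** *Let $\mathcal F_1$ be the algebra of polynomials in $\Phi$, and let $\mathcal F_2=\mathbb R[\mathfrak v]^H$ be the algebra of $G$-invariant functions on $M$ that are polynomial in momenta. Then $\mathcal F_1+\mathcal F_2$ is complete and consists of integrals of $E$.*

In the next two theorems $a\in\mathfrak g$ is arbitrary and $H=G_a$, so $G/H$ is an arbitrary adjoint orbit.

**Theorem B.** *For every regular $c\in\mathfrak g$, the functions*
$$P(\Phi+\lambda c),\qquad P(\eta+\lambda a)\qquad(P\in I,\ \lambda\in\mathbb R)$$
*form a complete commutative set of integrals of $E$.*

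**Theorem C.** *For every $b\in\mathfrak g$, the functions*
$$P(x+\lambda\Phi-\lambda^2b)\qquad(P\in I,\ \lambda\in\mathbb R)$$
*are commuting integrals of the magnetic pendulum $E-\langle b,x\rangle$. If $b$ is regular, they form a complete set. For arbitrary $b$, they form a complete set together with the integrals $\Phi_\xi$, $\xi\in\mathfrak g_b$.*

These contain Theorems 2, 3 and 4 of Bolsinov and Jovanović [1], respectively. In [1] the pendulum integrals are the real and imaginary parts of $P(\lambda\Phi+i(x+\lambda^2b))$ for homogeneous generators $P$ of $I$. With $L(\lambda)=x+\lambda\Phi-\lambda^2b$, this argument is $iL(-i\lambda)$, so the two families generate the same algebra.

### Previous proofs

Theorem A is due to Efimov [5] for adjoint orbits and to [1] in general. The shortest proof I know is that of [1]. It finds the moment map by symplectic reduction and applies the completeness theorem for Hamiltonian actions in [2]. That theorem needs the differentials of invariant functions to span the conormal space of a generic orbit. A recent algebraic treatment for adjoint orbits is [7].

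The proof of Theorem B in [1] combines [2] with three further results:

- Bolsinov's completeness criterion for Poisson pencils [4], which concerns the Jordan–Kronecker structure of a pair of skew forms.
- Completeness of argument shifts on singular orbits, due to Mikityuk, Brailov and Bolsinov (see [4]). Panyushev and Yakimova [13] give a short proof for every regular shift, using the Jordan–Kronecker form and Kostant's theorems.
- The theorem of Mykytyuk and Panasyuk [12], with earlier cases in [3], that the pencil on $\mathbb R[\mathfrak v]^{G_a}$ is generically Kronecker. See [11] for a later account.

For the pendulum, [1] identifies $M$ with a coadjoint orbit of a semidirect product. It then introduces another pencil and verifies the criterion of [4] by rank computations. This gives Theorem C for semisimple $G$ when either $a$ is generic or $b$ is a generic regular element.

### What is new

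The main simplification is Lemma 2, which is proved by Gaussian elimination over power series. Completeness in Theorems B and C follows from it in one paragraph each. None of the results listed above is used, and no rank of a Poisson structure is computed. The proof gives Theorem C for all pairs $(a,b)$, a statement I have not found in the literature.

For Theorem A the gain is smaller. The mechanism is still Noether's identity, as in [2]. However, we need no reduction theory, and the only fact we use about invariants is that they separate orbits.

Several ideas are borrowed. Recovering a symplectic form from the eigenvectors of a Lax matrix goes back to Krichever and Phong [9]. Triangularization across a pole is the device behind the isotropy of the global nilpotent cone, due to Laumon, Faltings and Ginzburg (see [6]). The use of bounded spectral projectors is the classical proof of Rellich's theorem [8]. The commutation argument is that of Mishchenko and Fomenko [10], and the pendulum's Lax polynomial comes from [14].

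### Standard facts used

Besides basic calculus on manifolds and the structure of compact Lie algebras, we use three textbook facts.

- **(F1)** The invariant polynomials of a real representation of a compact group separate its orbits. (Use Weierstrass approximation and average.)
- **(F2)** If $P\in I$, then $\nabla P(y)\in\mathfrak g_y$. For regular $y$ these gradients span $\mathfrak g_y$. (Use Chevalley's restriction theorem and the fact that $y$ has trivial stabilizer in the Weyl group.)
- **(F3)** (Puiseux) Given a monic polynomial with coefficients in $\mathbb C[\lambda]$ and $\lambda_0\in\mathbb C$, a substitution $\lambda=\lambda_0+t^q$ turns its roots into convergent power series in $t$.

Theorem A uses only (F1).

## 2. Proof of Theorem A

Our conventions are $\omega(X_f,\cdot)=-df$ and $\{f',f\}=X_ff'$.

On $G\times\mathfrak v$ the Liouville form pulls back to $\langle\eta,g^{-1}dg\rangle$. By the Maurer–Cartan equation, $\Omega$ pulls back to $d\langle a,g^{-1}dg\rangle$. Hence the pull-back of $\omega$ is
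$$\omega=d\langle\mu,g^{-1}dg\rangle. \tag{1}$$
The 1-form $\langle\mu,g^{-1}dg\rangle$ is invariant under the left action of $G$, and its value on the generator of $\xi\in\mathfrak g$ is $\Phi_\xi$. Writing $\xi_M$ for the generator on $M$, Cartan's formula gives
$$\omega(\xi_M,\cdot)=-d\Phi_\xi. \tag{2}$$
In particular, $\Phi_\xi$ commutes with every function invariant under $\exp(\mathbb R\xi)$.

A *level disc* of $\mathcal F$ is an analytically embedded open ball $Z\subset M$ on which every function in $\mathcal F$ is constant.

**Lemma 1.** *If $\omega$ vanishes on every level disc of $\mathcal F$, then $\mathcal F$ is complete.*

*Proof.* By analyticity, the span of the differentials has its maximal dimension $r$ on an open dense set. Near a point $m$ of that set, choose $r$ functions in $\mathcal F$ whose differentials form a basis of the span. A small piece of their common level through $m$ is a level disc. Let $T$ be its tangent space at $m$.

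The Hamiltonian vectors of $\mathcal F$ at $m$ span the symplectic orthogonal $T^\omega$. The kernel of $\omega$ on $T^\omega$ is $T\cap T^\omega$, which equals $T$ by hypothesis. Thus $\operatorname{dind}\mathcal F=\dim T=\dim M-r$. ∎

**Proof of Theorem A.** We have $E\in\mathcal F_2$. Since $\eta\perp a$, we also have $E=\frac12|\Phi|^2-\frac12\epsilon^2|a|^2\in\mathcal F_1$. By (2), $\{\mathcal F_1,\mathcal F_2\}=0$, so both families consist of integrals.

Let $Z$ be a level disc. Since $\mathcal F_2$ is constant on $Z$, (F1) shows that $Z$ lies in one $G$-orbit. Every tangent vector to $Z$ therefore has the form $\xi_M$. Since $\Phi$ is constant on $Z$, (2) gives $\omega|_Z=0$. Apply Lemma 1. ∎

By (F1) and the equivariance of $\Phi$, the common level through any point $m$ is exactly the compact orbit $G_{\Phi(m)}\cdot m$. This also gives the dimension $\dim G_{\Phi(m)}-\dim G_m$ of the invariant tori stated in [1].

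## 3. The Kirillov form of a Lax polynomial

Let $Z$ be an open ball. Call an analytic map $y:Z\to\mathfrak g$ *isospectral* if $P\circ y$ is constant for all $P\in I$. By (F1), this means that $y(Z)$ lies in one adjoint orbit.

For each tangent vector $v$ to $Z$ we can then write $\partial_vy=[A_v,y]$ with $A_v\in\mathfrak g$. The pull-back of the Kirillov form is the 2-form
$$\kappa(y)(v,w)=-\langle y,[A_v,A_w]\rangle=\langle\partial_vy,A_w\rangle=-\langle A_v,\partial_wy\rangle .$$
The last two expressions show that it does not depend on the choice of $A_v$ and $A_w$. Also $\kappa(sy)=s\,\kappa(y)$ for $s\in\mathbb R$.

Locally $y=\operatorname{Ad}_ky_0$, with $y_0$ constant and $k$ a $G$-valued map. The Maurer–Cartan equation then gives $\kappa(y)=d\langle y_0,k^{-1}dk\rangle$. Replacing $k$ by $gk$, for an analytic map $g:Z\to G$, we obtain
$$\kappa(\operatorname{Ad}_gy)-\kappa(y)=d\langle y,g^{-1}dg\rangle. \tag{3}$$

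**Lemma 2.** *Let $L_0,\dots,L_n:Z\to\mathfrak g$ be analytic, and suppose that $L(\lambda)=\sum_j\lambda^jL_j$ is isospectral for every real $\lambda$. Put $L^\vee(\lambda)=\sum_j\lambda^{n-j}L_j$.*

*(a) There are 2-forms $\kappa_j(L)$ on $Z$ such that*
$$\kappa(L(\lambda))=\sum_{j=0}^n\lambda^j\kappa_j(L)\qquad\text{for all }\lambda\in\mathbb R .$$
*Moreover, $\kappa_j(L^\vee)=\kappa_{n-j}(L)$.*

*(b) If $L_0$ is constant, and so is the orthogonal projection of $L_1$ to $\mathfrak g_{L_0}$, then $\kappa_1(L)=0$.*

*Proof.* The algebra $\mathfrak g$ is the orthogonal sum of its centre and its simple ideals. The hypotheses pass to the summands, $\kappa$ is additive over them, and the centre contributes zero. On a simple ideal the inner product is a multiple of the Killing form. So we may assume that $\mathfrak g$ consists of skew-Hermitian $N\times N$ matrices and that $\langle X,Y\rangle=-\operatorname{tr}XY$.

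Fix two coordinate derivatives $\partial,\partial'$ on $Z$. The corresponding component of $\kappa(L(\lambda))$ is
$$f=\operatorname{tr}(L[A,A']),\qquad\text{where}\quad \partial L=[A,L],\quad \partial'L=[A',L]. \tag{4}$$
For any matrix $B$, cyclicity of the trace gives
$$\operatorname{tr}(L[A,B])=-\operatorname{tr}(B\,\partial L),\qquad \operatorname{tr}(L[B,A'])=\operatorname{tr}(B\,\partial'L). \tag{5}$$
Hence all matrix solutions $A,A'$ of the equations in (4) give the same $f$. This remains true over any extension of the field of scalars.

*Step 1: $f$ is rational in $\lambda$.* The characteristic polynomial of $L$ does not depend on the point of $Z$. Its distinct roots $\ell_j$ are algebraic functions of $\lambda$ alone. The identity $\prod_j(L-\ell_j)=0$ holds for real $\lambda$, where $L$ is diagonalizable, and hence holds identically. So $L$ has the spectral projectors
$$\Pi_j=\prod_{s\ne j}\frac{L-\ell_s}{\ell_j-\ell_s}.$$

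Differentiate $L\Pi_j=\ell_j\Pi_j$, multiply on the right by $\Pi_j$, and sum over $j$. This gives $\partial L=[A,L]$ with
$$A=\sum_j(\partial\Pi_j)\Pi_j .$$
Define $A'$ in the same way. The matrix $A$ is a linear combination of products $\partial(L^r)L^s$. The coefficients are symmetric rational functions of the $\ell_j$, so they lie in $\mathbb C(\lambda)$. Thus $A$ and $A'$ are rational in $\lambda$, with denominators independent of the point of $Z$.

They have no real poles. To see this, substitute $\lambda=\lambda_0+t^q$ as in (F3), with $\lambda_0$ real. Each $\Pi_j$ becomes a Laurent series in $t$ with coefficients analytic on $Z$. For small real $t\neq0$ it is an orthogonal projector, hence bounded. So it contains no negative powers of $t$, and neither do $\partial\Pi_j$, $\partial'\Pi_j$, $A$ and $A'$.

These rational $A,A'$ therefore compute $f$ at every real $\lambda$.

*Step 2: $f$ has no complex poles.* Fix $\lambda_0\in\mathbb C$ and substitute $\lambda=\lambda_0+t^q$ as in (F3). Let $\mathbb K$ be the field of fractions of the ring of complex-valued real-analytic functions on $Z$. We work over the field of formal Laurent series $\mathbb K((t))$, on which $\partial$ and $\partial'$ act coefficientwise.

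Since $\prod_j(L-\ell_j)=0$, we can write $L=hDh^{-1}$ over this field, with $D$ diagonal and its entries among the $\ell_j$. As $\partial D=\partial'D=0$, we may compute $f$ in this step with
$$A=(\partial h)h^{-1},\qquad A'=(\partial'h)h^{-1}.$$

Apply Gaussian elimination to the rows of $h$. In each column, choose as pivot an entry of least order in $t$ among the remaining rows. All multipliers then lie in $\mathbb K[[t]]$, so
$$h=ku,\qquad k\in GL_N(\mathbb K[[t]]),\qquad u\text{ upper triangular}.$$
The matrices $B=(\partial k)k^{-1}$ and $B'=(\partial'k)k^{-1}$ have entries in $\mathbb K[[t]]$. The three matrices
$$L=k\,(uDu^{-1})\,k^{-1},\qquad A-B=k\,(\partial u)u^{-1}\,k^{-1},\qquad A'-B'=k\,(\partial'u)u^{-1}\,k^{-1}$$
are upper triangular in a common basis. Hence $\operatorname{tr}(L[A-B,A'-B'])=0$. Expanding by (5), we get
$$f=\operatorname{tr}\bigl(B\,\partial'L-B'\,\partial L-L[B,B']\bigr)\in\mathbb K[[t]].$$
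The negative Laurent coefficients of $f$ are analytic functions on $Z$ that are zero in $\mathbb K$, so they vanish identically.

*Proof of (a).* By Steps 1 and 2, $\kappa(L(\lambda))$ is a polynomial in $\lambda$. The polynomial $L^\vee(\lambda)=\lambda^nL(1/\lambda)$ is also isospectral for every real $\lambda$, including $\lambda=0$ by continuity. So $\kappa(L^\vee(\lambda))$ is a polynomial too. For $\lambda\ne0$ it equals $\lambda^n\kappa(L(1/\lambda))$. This gives both the degree bound and the reversal of coefficients.

*Proof of (b).* Use the matrix $A$ of Step 1, which has no pole at $\lambda=0$. It satisfies $[A(0),L_0]=\partial L_0=0$. By hypothesis $\partial'L_1\in\mathfrak g_{L_0}^\perp$, so at each point $\partial'L_1=[X,L_0]$ for some $X$. Since $\partial'L_0=0$, the coefficient of $\lambda$ in $f=\operatorname{tr}(A\,\partial'L)$ is
$$\operatorname{tr}\bigl(A(0)[X,L_0]\bigr)=\operatorname{tr}\bigl(X[L_0,A(0)]\bigr)=0.\qquad ∎$$

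**Remark.** If $L_0$ is constant and regular, the second hypothesis of (b) is automatic. Indeed, $\langle\nabla P(L_0),L_1\rangle$ is the coefficient of $\lambda$ in $P(L(\lambda))$, so it is constant on $Z$. By (F2), these gradients span $\mathfrak g_{L_0}$.

## 4. Proofs of Theorems B and C

From now on $H=G_a$. Thus $\mathfrak v=\mathfrak g_a^\perp$, and the projection of $\mu$ to $\mathfrak g_a$ is the constant $\epsilon a$.

### The functions are commuting integrals

Formula (2) and the equivariance of $\Phi$ and $x$ give
$$\{\Phi_\xi,\Phi_\zeta\}=\Phi_{[\xi,\zeta]},\qquad \{x_\xi,\Phi_\zeta\}=x_{[\xi,\zeta]}.$$
Also $\{x_\xi,x_\zeta\}=0$, because $x$ is constant on the fibres of $\rho$, which are Lagrangian.

Note that $P(\eta+\lambda a)=P(\Phi+(\lambda-\epsilon)x)$. So all our functions come from one of the three polynomials $L$ in the table below. Let $P,Q\in I$, and put $U=\nabla P(L(\lambda))$ and $V=\nabla Q(L(\nu))$. The chain rule gives
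$$\{P(L(\lambda)),Q(L(\nu))\}=\langle W,[U,V]\rangle,$$
with $W$ as follows.

| $L(\lambda)$ | $W$ | $(\lambda-\nu)W$ |
|---|---|---|
| $\Phi+\lambda c$ | $\Phi$ | $\lambda L(\nu)-\nu L(\lambda)$ |
| $\Phi+\lambda x$ | $\Phi+(\lambda+\nu)x$ | $\lambda L(\lambda)-\nu L(\nu)$ |
| $x+\lambda\Phi-\lambda^2b$ | $\lambda\nu\Phi+(\lambda+\nu)x$ | $\lambda^2L(\nu)-\nu^2L(\lambda)$ |

By (F2), $[U,L(\lambda)]=[V,L(\nu)]=0$. So $L(\lambda)$ and $L(\nu)$ are both orthogonal to $[U,V]$. The bracket therefore vanishes for $\lambda\neq\nu$, and by continuity for $\lambda=\nu$.

The two families in Theorem B lie in $\mathcal F_1$ and $\mathcal F_2$ respectively, so they also commute with each other and with $E$.

The pendulum Hamiltonian differs by a constant from $\frac12|\Phi|^2-\langle b,x\rangle$, which is the coefficient of $\lambda^2$ in $\frac12|x+\lambda\Phi-\lambda^2b|^2$. Hence it commutes with the functions $P(x+\lambda\Phi-\lambda^2b)$. These functions and the Hamiltonian are $G_b$-invariant, so they commute with $\Phi_\xi$ for $\xi\in\mathfrak g_b$.

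It remains to prove completeness. By Lemma 1, it suffices to show that $\omega|_Z=0$ for each level disc $Z$. The question is local, so we may lift $Z$ analytically to $G\times\mathfrak v$ and regard $g$ and $\mu$ as functions on $Z$.

### Completeness in Theorem B

On $Z$, both $c+\lambda\Phi$ and $a+\lambda\mu$ are isospectral for all real $\lambda$. Both satisfy the hypotheses of Lemma 2(b): the first by the Remark, and the second because $\mu$ projects to $\epsilon a$. For $n=1$, Lemma 2(a) gives $\kappa_1(L)=\kappa_0(L^\vee)=\kappa(L_1)$. Therefore $\kappa(\Phi)=\kappa(\mu)=0$. By (1) and (3),
$$\omega|_Z=\kappa(\Phi)-\kappa(\mu)=0.\qquad ∎$$

### Completeness in Theorem C

On $Z$, the polynomial $L=x+\lambda\Phi-\lambda^2b$ is isospectral for all real $\lambda$. Hence so are
$$L^\vee=-b+\lambda\Phi+\lambda^2x\qquad\text{and}\qquad \widetilde L=\operatorname{Ad}_g^{-1}L=a+\lambda\mu-\lambda^2\operatorname{Ad}_g^{-1}b .$$
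The projection of $\Phi$ to $\mathfrak g_b$ is constant on $Z$. For regular $b$ this is the Remark, and otherwise its components are among the listed integrals. So Lemma 2(b) applies to both $L^\vee$ and $\widetilde L$. Take the coefficient of $\lambda$ in (3) with $y=\widetilde L(\lambda)$. Using (1), and Lemma 2(a) with $n=2$, we get
$$\omega|_Z=\kappa_1(L)-\kappa_1(\widetilde L)=\kappa_1(L^\vee)-\kappa_1(\widetilde L)=0.\qquad ∎$$
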